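# 3n − 10 Comparators are Optimal for Selecting Four of n Inputs (and Constant Excess Suffices for Every Power of Two)

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves that selecting the four largest of $n\ge 6$ inputs with a comparator network takes exactly $3n-10$ comparators. More generally, we study the excess of an optimal network for the $t$ largest inputs over Alekseev's 1969 lower bound $(n-t)\lceil\log(t+1)\rceil$. Yao showed in 1980 that this excess is at most polylogarithmic for fixed $t$, leaving its order of growth open. We show that it is bounded if and only if $t$ is a power of two. For every $t$, we locate it between two consecutive powers of $\log n$, and for infinitely many $t$ we obtain its exact order. For example, the order is $\log^{r-1}n$ when $t=2^r-1$.

## 1 Introduction

Many applications need only the few largest values in a long list. When the computation runs in hardware or on encrypted data, its comparisons have to be fixed in advance. Selection networks are the classical model of such computations [6, §5.3.4]. They are built from comparators, each of which returns the maximum and the minimum of two values. We write $U_t(n)$ for the least number of comparators that select the $t$ largest of $n$ inputs, in any order. Throughout, $t$ is fixed and logarithms are binary. For the different regime $t=n/2$, see Pippenger [7].

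In 1969, Alekseev [1] proved that
$$U_t(n)\ge r(n-t),\qquad\text{where } r=\lceil\log(t+1)\rceil .$$
Equality holds for $t=1$ and $t=2$. We call $E_t(n)=U_t(n)-r(n-t)$ the *excess*. In 1980, Yao [9] proved that
$$E_t(n)=O\big((\log n)^{\lceil\log((t+1)/3)\rceil}\big),$$
and that $E_3(n)=\log n+O(1)$. Deleting the path of the largest input, as van Voorhis [8] did for sorting networks, gives $E_t(n)=\Omega(\log n)$ whenever $t$ is not a power of two. We know of no earlier superlogarithmic lower bound for any $t$.

The smallest case left open is $t=4$, where these bounds give $3n-12\le U_4(n)\le 3n+O(\log n)$. Recent work [10] sharpens the deletion argument and determines further small values, among them $U_4(13)$. To our knowledge, no construction with bounded excess was known for any $t>2$.

Since the excess is already unbounded for $t=3$, one might expect the same for all larger $t$. However, a network may discard a value only when $t$ others are certainly at least as large, and the obstacle is that these witnesses overlap. When $t$ is a power of two, there is just enough room to replace old witnesses by new ones at no cost. This recycling gives bounded excess. For other $t$, we control the overlaps by means of sparse set systems, and we prove a lower bound that comes within one logarithmic factor of the resulting construction. None of the proofs depends on a computation.

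Section 2 fixes notation and states the results. Sections 3 and 4 present the two constructions, and Section 5 gives the general lower bound. Section 6 proves the exact bound for $t=4$, and Section 7 describes what remains open.

## 2 Preliminaries on selection networks

A *comparator network* starts with $n$ wires, its inputs, and applies a sequence of comparators. Each comparator consumes two current wires, which are said to *meet*. It produces two new wires: the *winner*, carrying their maximum, and the *loser*, carrying their minimum. The $n$ wires that are current after a prefix of the network form a *cut*, and those of the last cut are *final*.

In a *$(t,n)$-selection network*, $t$ designated final wires, the *outputs*, always carry the $t$ largest values. The other final wires are *discarded*. The usual model with numbered channels gives the same minimum size [6, Exercise 5.3.4.16].

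Given a set $S$ of inputs, feed 1 to its members and 0 to the others. We say that $S$ *turns on* the wires that then carry 1. It turns on exactly $|S|$ wires in every cut, and every superset of $S$ also turns on these wires. The *cost* $m(w)$ of a wire is the least size of a set that turns it on. The wire is *dead* if $m(w)>t$, and *live* otherwise. By the zero-one principle, a network selects correctly if and only if all its discarded wires are dead.

**Definition 1 (level).** Inputs have level 0. When wires of levels $p\le q$ meet, the winner has level $p$ and the loser has level $q+1$. We denote the level of $w$ by $\ell(w)$.

**Lemma 1 (Alekseev [1]).** *Every wire satisfies $m(w)\le 2^{\ell(w)}$. The number of comparators is the sum of the levels of the final wires.*

*Proof.* The cost of a winner is the minimum of the two costs, and the cost of a loser is at most their sum. Each comparator raises the sum of the current levels by one. ∎

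Discarded wires therefore have level at least $r$. The excess of a selection network, that is, its size minus $r(n-t)$, equals
$$\sum_{w\text{ output}}\ell(w)\;+\sum_{w\text{ discarded}}(\ell(w)-r).\tag{1}$$
Call a comparator *heavy* if it consumes a wire of level at least $r$, and *light* otherwise. A heavy comparator raises the sum of $\max(\ell(w)-r,0)$ over the current wires by one, and a light comparator leaves it unchanged. Hence the number of heavy comparators is the final value of this sum, which is at most the excess.

**Lemma 2.** *If a network on $n$ inputs has all levels at most $r$ and has $L$ live final wires, then $U_t(n)\le rn+tL$.*

*Proof.* The network has at most $rn$ comparators. Complete it by extracting the maximum of the live wires $t$ times. ∎

Our results are the following.

**Theorem 1.** *$U_4(n)=3n-10$ for all $n\ge6$.*

**Theorem 2.** *$E_t(n)$ is bounded if and only if $t$ is a power of two.*

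**Theorem 3.** *Let $2^{r-1}\le t<2^r$ and $1\le k<r$, and put $t_k=2^r-2^{r-k}+1$. Then*
$$E_t(n)=\begin{cases}o(\log^k n)&\text{if }t<t_k,\\ \Theta(\log^k n)&\text{if }t=t_k,\\ \Omega(\log^k n)&\text{if }t>t_k.\end{cases}$$
*Moreover, $E_t(n)=\Theta(\log^{r-2}n)$ when $t=2^r-2$ and $r\ge3$.*

The table lists exponents of $\log n$ in bounds on the excess. In the last row, the upper and lower bounds agree up to a constant factor, except that a star marks an extra factor $\log\log n$ in the upper bound.

| $t$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 | 17 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| old lower bound | 1 | 0 | 1 | 1 | 1 | 0 | 1 | 1 | 1 | 1 | 1 | 1 | 1 | 0 | 1 |
| old upper bound | 1 | 1 | 1 | 2 | 2 | 2 | 2 | 2 | 2 | 3 | 3 | 3 | 3 | 3 | 3 |
| this paper | 1 | 0 | 1 | 1 | 2 | 0 | 1 | 1* | 1* | 1* | 2 | 2 | 3 | 0 | 1 |

Both general constructions use a truncated butterfly. This is the recursive pairing that underlies Yao's networks [9], described in terms of sets. Write $[h]=\{1,\dots,h\}$.

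**Lemma 3.** *For all $N,s\ge1$ there is a network $B_s$ on $N$ inputs whose final wires are named by distinct sets $D\subseteq[\lceil\log N\rceil]$, with the following properties. Wire $D$ has level $\min(|D|,s)$. If fewer than $2^s$ inputs are on, then the family of names of final wires that are on is closed under taking subsets, and so contains no $D$ with $|D|\ge s$.*

*Proof.* Number the inputs $0,\dots,N-1$ and name each by the positions of the ones in its binary expansion. Every subset of a name is again a name. In stage $i=1,2,\dots$, for every name $D$ containing $i$, let the wires $D\setminus\{i\}$ and $D$ meet. The winner takes the first name and the loser the second.

By induction, after stage $i$ wire $D$ has level $|D\cap[i]|$, and the family of names that are on is closed under deleting elements of $[i]$. So if fewer than $2^s$ inputs are on, every wire of level at least $s$ is off. Omitting the comparators between such wires gives $B_s$. ∎

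## 3 The recycling approach

### 3.1 Three comparators per input for $t=4$

We introduce the idea with the case $t=4$. We maintain three wires $b,w_1,w_2$ such that $b\le\max(w_1,w_2)$ on every input. To begin, let two inputs meet. Take the loser as $b$, the winner as $w_1$, and any other wire as $w_2$.

While at least six wires remain, choose three further wires $z_1,z_2,z_3$ and apply three comparators:

1. Let $b$ meet $z_1$.
2. Let $z_2$ meet $z_3$.
3. Let the two losers meet.

The last loser is $\min(b,z_1,z_2,z_3)$. If it is on, then these four wires and one of $w_1,w_2$ were on. It is therefore dead, and we discard it. The last winner becomes the new $b$, and the first two winners become the new $w_1,w_2$. The inequality holds again, and the old witnesses $w_1,w_2$ are free for reuse.

After $n-5$ steps, five wires remain, and four more comparators discard their minimum. Thus
$$U_4(n)\le 1+3(n-5)+4=3n-10 .$$

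### 3.2 Recycling for all powers of two

Let $t=2^{r-1}$ with $r\ge2$, and consider only sets of at most $t$ inputs. We build a network in which all levels are at most $r$ and every wire of level $r$ is dead. Such wires are set aside. Since they are always off, doing so never changes the number of wires that are on.

**Definition 2 (block).** A *block* is a set $G$ of current wires of level less than $r$ with the following property: whenever a wire of $G$ of level $j\ge1$ is on, more than $2^{j-1}$ wires of $G$ are on.

**Lemma 4 (merging).** *Let $G$ and $G'$ be disjoint blocks. Apply comparators to disjoint pairs, each consisting of a wire of $G$ and a wire of $G'$ of the same positive level. Then the resulting wires of level $r$ are dead, and the others, together with the untouched wires of $G\cup G'$, form a block.*

*Proof.* The number of wires that are on in the union does not change. If the winner of a pair of level $j$ is on, this number exceeds $2^{j-1}$. If the loser is on, it exceeds $2^j$. For $j=r-1$ the latter is impossible. ∎

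The next lemma frees a wire from its old witnesses.

**Lemma 5 (recycling).** *Let $w$ be a current wire of level $j$, where $1\le j<r$, and let $F$ be a set of at least $jt$ current wires of level 0. Suppose that, whenever $w$ is on, more than $2^{j-1}$ current wires outside $F$ are on. Then comparators acting only on $\{w\}\cup F$ can turn this set into a block and some dead wires of level $r$.*

*Proof.* We use induction on $j$. Choose disjoint sets $F_i\subseteq F$ with $|F_i|=2^i$, for $j-1\le i\le r-2$. Together they contain fewer than $t$ wires. Apply $B_r$ to each $F_i$. A resulting wire of level $p$ is on only if at least $2^p$ wires of $F_i$ were on. Let $g_i$ be the resulting wire of level $i$.

Put $c_j=w$. For $i=j-1,\dots,r-2$, let $c_{i+1}$ meet $g_i$. Call the loser $c_{i+2}$ and the winner $y_i$. Each of these wires has the level given by its index.

If $c_r$ is on, then $w$ and all wires of all the $F_i$ were on. The number of inputs that are on then exceeds $2^{j-1}+(2^{r-1}-2^{j-1})=t$. So $c_r$ is dead.

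If $i\ge j$ and $y_i$ is on, then $g_i$ or $c_{i+1}$ was on. The number of wires of $\{w\}\cup F$ that were on is then at least
$$\min\big(2^i,\;1+2^i-2^{j-1}\big)>2^{i-1}.$$

Thus every remaining wire satisfies the block condition, except possibly $y_{j-1}$. If $j=1$, this wire has level 0 and we are done. Otherwise, let $F'$ be the unused part of $F$. Whenever $y_{j-1}$ is on, so was $w$ or $g_{j-1}$, and hence more than $2^{j-2}$ wires outside $F'$ are on. Apply the induction hypothesis to $y_{j-1}$ and $F'$. This does not change how many descendants of $\{w\}\cup F$ are on, so the earlier conditions remain valid. ∎

**Lemma 6.** *If $t$ is a power of two, then $E_t(n)=O(1)$.*

*Proof.* The case $t=1$ is trivial. Otherwise, put $s=rt+1$ and fix $h$ with $s(h+1)^{r-1}\le2^h$. We maintain a block $G$ of at most $s2^h$ wires. It contains all current wires of levels $1,\dots,r-1$, and there are at most $2^h$ of these. Initially $G$ is empty.

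Repeat the following step while at least $2s2^h$ wires of level less than $r$ remain. If $G$ has no wire of positive level, let two wires of level 0 meet, and take the two resulting wires as $G$.

Otherwise, give each wire of positive level in $G$ its own set of $s-1$ wires of level 0 outside $G$. The hypothesis of Lemma 5 holds for each of them at the current cut, and the lemma's constructions act on disjoint sets of wires. Apply them all. We obtain at most $2^h$ disjoint blocks of size at most $s$, and the wires of level 0 in the old $G$ are released.

Pad with empty blocks and merge the blocks in pairs, in $h$ rounds. In each merge, compare as many pairs as possible at every positive level. Let $a_j(i)$ be the largest number of wires of level $j$ in a block after $i$ rounds. Then
$$a_1(i+1)\le a_1(i),\qquad a_j(i+1)\le a_j(i)+a_{j-1}(i)\quad(j\ge2),$$
so $a_j(i)\le s(i+1)^{j-1}$. The last block thus has at most $s(h+1)^{r-1}\le 2^h$ wires of positive level. It becomes the new $G$.

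Every step adds a comparator, and there are at most $rn$ comparators by Lemma 1. The process therefore stops, with fewer than $2s2^h$ live wires. Lemma 2 completes the proof. ∎

## 4 The sparse-partition approach

For general $t$, we first apply $B_r$ to all inputs. With $h=\lceil\log n\rceil$, this leaves $O(h^j)$ wires of each level $j<r$. We then group these wires into classes in which few can be on together.

Consider $t=6$. If two wires named by disjoint 2-element sets are on, then so are the wires named by all their subsets, seven in total. So in a class of disjoint 2-element sets at most one wire is on, and the class can be reduced to its maximum. The general version of disjointness that we need is the following.

**Definition 3 (sparse family).** For a family $\mathcal G$ of sets, let $\omega(\mathcal G)=\sum_{D\in\mathcal G}|D|-|\bigcup\mathcal G|$. The family is *$i$-sparse* if $\omega(\mathcal G')\le i(|\mathcal G'|-1)$ for every nonempty $\mathcal G'\subseteq\mathcal G$.

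**Lemma 7.** *Let $\mathcal G$ be an $i$-sparse family of $q\ge1$ sets of size $j$. Then at least $q2^j-2^i(q-1)$ sets are contained in a member of $\mathcal G$.*

*Proof.* Let $\deg A$ be the number of members containing $A$, and put
$$f_s(\mathcal G)=\sum_{|A|=s}\max(\deg A-1,0).$$
The number of sets in question is $q2^j-\sum_s f_s(\mathcal G)$. It suffices to prove $f_s(\mathcal G)\le\binom is(|\mathcal G|-1)$, which we do by induction on $s$, for all $i$ and $\mathcal G$.

The cases $s=0$ and $i=0$ are immediate. Otherwise, for $v\in\bigcup\mathcal G$, the family $\mathcal G_v=\{D\setminus\{v\}:v\in D\in\mathcal G\}$ is $(i-1)$-sparse. Since $\sum_v(|\mathcal G_v|-1)=\omega(\mathcal G)$, we get
$$s f_s(\mathcal G)=\sum_v f_{s-1}(\mathcal G_v)\le\binom{i-1}{s-1}\omega(\mathcal G)\le s\binom is(|\mathcal G|-1).\qquad∎$$

We find the classes by the deletion method, as used by Brown, Erdős and Sós [2].

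**Lemma 8.** *Fix $j\ge k\ge1$ and $q\ge2$. The $j$-element subsets of $[h]$ can be partitioned into $O(h^{k-1/q}\log h)$ classes so that any $q$ or fewer sets from one class form a $(j-k)$-sparse family.*

*Proof.* Call a family of $g$ sets, where $2\le g\le q$, *bad* if $\omega>(j-k)(g-1)$. Its union has at most $j+k(g-1)-1$ elements. So a given set lies in $O(h^{k(g-1)-1})$ bad families of size $g$.

Choose each set independently with probability $p=h^{-k+1/q}$, and then delete all members of fully chosen bad families. A chosen set is deleted with probability at most
$$\sum_{g=2}^qO\big(h^{k(g-1)-1}p^{g-1}\big)=O(h^{-1/q}).$$
For large $h$, each set therefore survives with probability at least $p/2$. After $O(p^{-1}\log h)$ independent trials, with positive probability every set has survived at least once. Assign each set to a trial in which it survived. ∎

*Proof of the upper bounds in Theorem 3.* Let $t\le t_k$ and apply $B_r$ to all inputs. We process every level $j$ with $k<j<r$. If $t<t_k$, we also process level $j=k$.

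To process level $j$, partition its wires by Lemma 8, with $q=2^{r-j}$. Suppose that a set of at most $t$ inputs turns on $q$ wires of one class. By Lemmas 3 and 7, the number of wires that are on is at least
$$2^r-2^{j-k}(q-1)=2^r-2^{r-k}+2^{j-k}>t,$$
a contradiction. So fewer than $2^{r-j}$ wires of each class are on. Apply $B_{r-j}$ to each class. All levels stay at most $r$, and each class leaves $O(\log^r h)$ live wires.

The processed levels leave $o(h^k)$ live wires in total. The unprocessed levels below $r$ contribute $O(h^k)$ wires if $t=t_k$, and $O(h^{k-1})$ if $t<t_k$. Now apply Lemma 2.

For $t=2^r-2$, process only level $r-1$. Each set of size $r-1$ intersects $O(h^{r-2})$ others, so greedy colouring gives $O(h^{r-2})$ classes of pairwise disjoint sets. Two disjoint sets have $2^r-1>t$ subsets between them. Hence $B_1$ leaves at most one live wire per class, and $O(h^{r-2})$ live wires remain in all. ∎

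Greedy colouring also gives the starred entries of the table. For $10\le t\le12$, use $O(h)$ classes of disjoint 2-element sets, and $O(h)$ classes of 3-element sets that pairwise share at most one element. Four sets from a class of the first kind have 13 subsets between them, and two from a class of the second kind have at least 14. Applying $B_2$ and $B_1$, respectively, leaves $O(h\log h)$ live wires.

## 5 A polylogarithmic lower bound

Like van Voorhis [8] and Yao [9], we follow an input that lies far from the outputs. Counting the wires within a given distance of the outputs is also used by Kahale et al. [5]. Here we go on to follow the wires that lose to this input, then the wires that lose to those, and so on for $k$ generations.

*Proof of the lower bounds in Theorem 3.* Let $t\ge t_k$, and take a selection network of excess $E$. Let $Y$ consist of the outputs and the wires consumed by heavy comparators, so that $|Y|\le t+2E$. A live wire outside $Y$ is consumed by a light comparator.

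Let $d(w)$ be the least number of comparators on a directed path from $w$ to $Y$. At most $2^H$ inputs reach a given wire through at most $H$ comparators. So some input $x$ has $d(x)\ge\log(n/|Y|)$. Put $\Delta=\lfloor d(x)/k\rfloor$. We may assume $|Y|\le\sqrt n$, and then $\Delta=\Omega(\log n)$. We take $n$ large enough that $\Delta>r$.

Let $m_x(w)$ be the least number of inputs that must be added to $x$ to turn on $w$. For $0\le j\le k$, define
$$M_j=\{w:\ m_x(w)\le(1-2^{-j})\,2^{\ell(w)}\}.$$
A wire of $M_j$ of level at most $r$ has cost at most $1+(1-2^{-k})2^r=t_k$, so it is live.

Suppose that $a$ meets $b$, with levels $p\le q$ respectively. Then:

1. If $a\in M_j$ and $j<k$, the loser lies in $M_{j+1}$. Indeed, $(1-2^{-j})2^p+2^q\le(1-2^{-j-1})2^{q+1}$.
2. If $a\in M_j$, the winner lies in $M_j$. If also $b\in M_j$, so does the loser.
3. If $b\in M_j$, $j\ge1$ and $p<q$, the loser lies in $M_j$. Indeed, $2^{q-1}+(1-2^{-j})2^q\le(1-2^{-j})2^{q+1}$.

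For $1\le j\le k$, let $L_j$ be the set of losers $w$ of light comparators such that $w\in M_j$ and $d(w)\ge(k-j)\Delta$. For each $j$ separately, we run through the network and move *tokens of generation $j$* by the following rules.

- When a wire of $L_j$ is produced and receives no token, create a token on it.
- A single token at a light comparator moves to the loser if its wire has strictly higher level than the other wire, and to the winner otherwise.
- Of two tokens at a light comparator, one of least level moves to the winner and the other to the loser.
- A token stops when it reaches $Y$.

By (2) and (3), the tokens stay on wires of $M_j$ of level at most $r$. These wires are live, so every token reaches $Y$. No two tokens share a wire. Generation 0 consists of one token, which starts at $x$ and follows winners until it reaches $Y$. Let $N_j$ be the number of tokens of generation $j$.

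A token keeps its level when it moves to a winner, and gains one level when it moves to a loser. It therefore visits at most $r$ losers, which gives $N_j\ge|L_j|/r$.

For $j<k$, every token starts at distance at least $(k-j)\Delta$ from $Y$. Among its first $\Delta$ moves, at least $\Delta-r$ are to winners. By (1), the losers of these comparators belong to $L_{j+1}$. They are distinct for different tokens and moves, so $|L_{j+1}|\ge(\Delta-r)N_j$. Consequently,
$$t+2E\ge|Y|\ge N_k\ge\Big(\frac{\Delta-r}{r}\Big)^k=\Omega(\log^k n).$$
For $t=2^r-2$, take $k=r-2$. ∎

This completes Theorem 3. If $t$ is not a power of two, then $t\ge t_1$, so Theorem 2 follows from Theorem 3 and Lemma 6.

## 6 Proving optimality of 3n − 10 comparators for four outputs

Let $t=4$, $r=3$ and $n\ge6$. Suppose that an optimal network has at most $3n-11$ comparators, that is, excess at most 1. We will extract from it a $(4,6)$-selection network with seven comparators. This is impossible, since exchanging maxima and minima gives $U_4(6)=U_2(6)\ge8$.

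By optimality, no comparator consumes a dead wire, as such a comparator could be deleted.

### 6.1 Regular networks

Call a wire of level 0 a *leader*. Following winners from an input, we stay on leaders. At each cut, this partitions the inputs into *teams*, one for each leader, and each member of a team turns on its leader.

A wire of level 1 descends, through winners of level 1, from the loser of two leaders. It therefore has a *pair*: two inputs from one team that turn it on.

A *defect* is a wire of level 1, or a wire of level 2 and cost at most 3. The definitions give the following fact.

**(D)** A comparator that consumes a defect also produces one, unless a defect of level 2 meets a leader. In that case the loser is a live wire of level 3.

Call the network *regular* if its outputs have levels $0,0,0,1$. By formula (1), all its discarded wires then have level 3, so it has no heavy comparator.

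**Lemma 9.** *We may assume that the network is regular.*

*Proof.* Otherwise all outputs are leaders. There is at most one heavy comparator, and every live wire of level at least 3 must enter it. There cannot be two such wires, since their winner would be a third.

The first comparator produces a defect, and no final wire is a defect. So by (D), some defect $c$ of level 2 meets a leader $\alpha$, and the loser $z$ is the only live wire of level at least 3. Again by (D), no cut after this comparator contains a defect. In particular, no two leaders meet afterwards.

Just after this comparator, the live wires are thus four leaders, $z$, and some number $g$ of wires of level 2. Every later comparator has a dead loser, so there are $g+1$ later comparators. Group these live wires by the output that they reach through winners. Each group contains one leader, and a set of at most four inputs turns on at most one wire in each group. Let $\alpha'$ be the leader in the group of $z$. It differs from $\max(\alpha,c)$, which is on whenever $z$ is.

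Now replace these $g+2$ comparators. First, let each of the $g$ wires meet the leader of its group, using $\alpha$ in place of $\max(\alpha,c)$. The losers are dead. Next, let the leaders descending from $\alpha$ and $\alpha'$ meet, and let their loser meet $c$.

Suppose that at most four inputs turn on the last loser. Then $c$ is on, so no wire of level 2 in the group of $\max(\alpha,c)$ is on. Hence $\alpha$ itself is on, and so is $z$ in the old network. But then the leader descending from $\alpha'$ is off, a contradiction. The new network therefore selects correctly, has the same size, and is regular. ∎

In a regular network, every wire of level 3 is dead. This gives the following rule.

**(R)** If two wires meet and one has level 2, then no set of at most four inputs turns on both.

Call a wire of level 2 *blocked* if, for each current leader, some set of at most four inputs turns on both the wire and that leader. This holds whenever its cost is at most 3. Call it *tied* to a team if every member of the team belongs to a set of at most three inputs that turns the wire on. Both properties pass to winners of level 2. From (R) we obtain:

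**(F1)** A blocked wire never meets a leader. A wire tied to a team never meets a wire of level 1 that has a pair in this team.

No final wire has level 2. So a wire of level 2, followed through winners, eventually meets a wire of lower level. Together with (R) and (F1), this gives:

**(F2)** No wire of level 2 has cost at most 2. In particular, a wire of level 1 never meets the leader of a team in which it has a pair. When three leaders remain, no wire is tied to all three teams.

### 6.2 Obstructions

Let $\sigma$ and $\tau$ be the comparators that reduce the number of leaders from five to four and from four to three. Number the final teams and their leaders $1,2,3$, so that $\tau$ forms team 1. Teams 2 and 3 do not change after $\sigma$. In this subsection we consider only cuts after $\sigma$.

Let $v$ be the loser of $\tau$. It is *full* for team 1, meaning that every member of this team belongs to a pair of $v$. Afterwards, the name $v$ passes to the loser when $v$ meets a leader, and to the winner otherwise. Let $\Gamma$ be the set of those leaders among 2 and 3 that $v$ has not yet met. Before $\tau$, put $\Gamma=\{2,3\}$. By construction:

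**(V)** For each $x$ in team 1 there is an $x'$ in team 1 such that $x$, $x'$, and an arbitrary member of each team in $\{2,3\}\setminus\Gamma$ together turn on $v$.

After $\tau$, our arguments use only that $v$ starts as a full wire of level 1. They therefore apply to any such wire, with the teams renumbered.

**Lemma 10.** *The set $\Gamma$ is never empty. If $\Gamma=\{i\}$, then either $v$ has level 1 and a pair in team $i$, or $v$ has level 2 and is tied to the other two teams.*

*Proof.* By (F2), the first leader that $v$ meets is not leader 1. Say it is leader 2. As long as $\Gamma=\{3\}$, (V) shows that $v$ is tied to teams 1 and 2 whenever it has level 2. At that level it meets no leader. By (F1), it can return to level 1 only by meeting a wire with a pair in team 3. It inherits this pair, so by (F2) it cannot meet leader 3 at level 1 either. ∎

For $i\in\Gamma$, we say that a non-leader $u\ne v$ *satisfies $P_i$* if some four inputs turn on $u$, all leaders other than $i$, and also $v$ if it already exists.

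**(P)** A wire $b\ne v$ of level 1 with a pair outside team $i\in\Gamma$ satisfies $P_i$.

To see this before $\tau$, add to the pair one member of each of the two teams other than its own and team $i$. After $\tau$, let $\{i,j\}=\{2,3\}$. If the pair lies in team $j$, add $x$ and $x'$ from (V). If it lies in team 1, take $x$ from the pair, and add $x'$ and a member of team $j$.

**Definition 4 (obstruction).** A current wire $u\ne v$ of level 1 or 2 is an *obstruction* if the following conditions hold.

1. For each $i\in\Gamma$, either $u$ satisfies $P_i$, or $u$ has level 2 and is tied to team $i$.
2. If $\Gamma=\{2,3\}$, then $u$ satisfies at least one of $P_2$ and $P_3$.
3. If $u$ has level 2, then it is blocked.

**Lemma 11.** *No cut after $\sigma$ contains an obstruction.*

*Proof.* The last cut has none, since $v$ is its only wire of level 1 or 2. It suffices to show that an obstruction $u$ in one cut yields an obstruction in the next.

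*The comparator does not consume $u$.* Each $P_i$ with $i$ still in $\Gamma$ is preserved, also when the comparator is $\tau$ or when $v$ meets a leader. So $u$ remains an obstruction.

*The wire $u$ meets a leader.* By (F1), $u$ has level 1, so it satisfies $P_i$ for all $i\in\Gamma$. The loser is tied to the team of this leader, and hence blocked. It satisfies $P_i$ for every other $i\in\Gamma$, so it is an obstruction.

*The wire $u$ meets a non-leader $b\ne v$.* The winner inherits every $P_i$ from $u$. It is clearly an obstruction unless $u$ has level 2 and $b$ has level 1. In that case, suppose $u$ fails $P_i$ for some $i\in\Gamma$. Then $u$ is tied to team $i$, so $b$ has a pair outside that team. By (P), $b$ satisfies $P_i$, and so does the winner.

*The wire $u$ meets $v$.* Suppose first that $u$ satisfies no $P_i$. Then $\Gamma=\{i\}$ and $u$ is tied to team $i$. The first alternative of Lemma 10 contradicts (F1). The second makes the winner tied to all three teams, contradicting (F2).

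So some $P_i$ holds. By (R), both wires have level 1, and the loser therefore satisfies $P_i$ for all $i\in\Gamma$. If $\Gamma=\{2,3\}$, this shows that it is blocked. If $\Gamma=\{i\}$, then $P_i$ takes care of two leaders. For leader $i$, use a pair of $u$ together with a pair of $v$ in team $i$. Thus the loser is an obstruction. ∎

In particular, by (P), no wire of level 1 other than $v$ has a pair outside both teams 2 and 3.

### 6.3 Reducing to six inputs

By the last remark, $\sigma$ forms team 2 or team 3, say team 2. Its loser $u$ is full for team 2 and satisfies $P_3$.

Follow $u$ and $v$ through winners until, for the first time, one of them meets a leader or they meet each other. This must happen, as only one final wire has level 1. If it is $v$ that meets a leader, exchange the roles of $u$ and $v$, and of teams 1 and 2. There are three cases.

*(a) The wire $u$ meets a leader other than 3.* The loser is tied to team 2 and satisfies $P_3$. It is an obstruction, so this case cannot occur.

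*(b) The wire $u$ meets leader 3.* The loser $c$ is tied to teams 2 and 3. Follow it through winners until it meets a wire of level 1. If $v$ met a leader before then, $c$ would become an obstruction. By (F1), the wire that $c$ meets has a pair outside teams 2 and 3, so it is $v$.

Their winner never meets a leader. It has a pair in team 1, and meeting leader 2 or 3 would produce a loser tied to all three teams.

*(c) The wire $u$ meets $v$.* The winner $v$ is full for both teams 1 and 2. By (F2) it never meets a leader, since meeting leader 3 would produce a loser tied to all three teams.

The loser $c$ satisfies $P_3$. Follow it through winners until it meets a wire $b$ of lower level. If $b$ has level 1, then $b\ne v$ by (R). By the symmetry between teams 1 and 2, we may assume that $b$ has a pair outside team 2. The winner of $b$ and $c$ then satisfies $P_2$ and $P_3$, and is an obstruction. So $b$ is a leader.

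Let $K$ be the cut just before $\sigma$. From $K$ onwards, call a wire *marked* if it is on when exactly the five leaders of $K$ are on. All leaders and all outputs are marked. In cases (b) and (c), the other marked wires are those just followed and one discarded loser. Hence:

**(M)** No marked wire of level 2 meets an unmarked wire of level 1.

We now choose a sixth wire $w$ in $K$.

- Suppose that $K$ contains a wire of level 1. Let $b$ be the last unmarked wire of level 1 to be consumed. The losers of $\sigma$ and $\tau$ are marked, so $b$ descends, through unmarked winners of level 1, from a wire $w$ of level 1 in $K$.
- Suppose that $K$ contains no wire of level 1. Then all later wires of level 1 are marked. Since $n\ge6$, two leaders have met before $\sigma$. By (D), $K$ contains a defect $w$ of level 2.

Put $j=\ell(w)$. Some $j+1$ inputs turn on $w$ and $j$ leaders of $K$. For $j=1$, take a pair of $w$. For $j=2$, take three inputs that turn on $w$. If they turned on two non-leaders of $K$, then deleting one input would leave a wire of level 2 on, contrary to (F2).

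Run the network from $K$ with exactly $w$ and the five leaders on. The levels of the wires that are on sum to $j$ at the start. At the end, the four outputs and two discarded wires are on, so the sum is $1+3+3=7$.

A comparator with both wires on raises this sum by one. Since all leaders are on, any other comparator changes the sum only if a wire of level 2 that is on meets a wire of level 1 that is off. For $j=2$ this is impossible, as all wires of level 1 are marked. For $j=1$, up to the comparator that consumes $b$, the wires that are on are the marked ones and the current wire on the path from $w$ to $b$. So (M) excludes such a meeting until then, and afterwards all wires of level 1 are marked.

Thus exactly $7-j$ comparators after $K$ have both wires on. Fix the other wires of $K$ to 0 and delete every comparator that then receives a constant 0. What remains is a network with $7-j$ comparators on our six wires.

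Finally, we replace the part before $K$ by a shorter prefix whose relevant outputs all occur at $K$. This is the subsumption argument used for sorting networks in [3, 4]. Take six new inputs, and compute the minimum of $j+1$ of them with $j$ comparators. Feed this minimum to $w$, the $j$ winners to the $j$ leaders found above, and the remaining inputs to the other leaders.

Four of the new inputs turn on either four leaders, or else $w$, its $j$ leaders, and $3-j$ further leaders. In the original network, each of these states of $K$ is produced by four inputs, since any leader can be added by a member of its team. Each state therefore ends with exactly the outputs on.

We have obtained a $(4,6)$-selection network with $j+(7-j)=7$ comparators, which is the desired contradiction. Together with Section 3.1, this proves Theorem 1. ∎

## 7 Conclusions

Selecting the four largest of $n\ge6$ inputs takes exactly $3n-10$ comparators, and Alekseev's bound is tight up to an additive constant precisely when $t$ is a power of two. For every other $t$, Theorem 3 identifies the integer $k$ for which the excess is $\Omega(\log^k n)$ and $o(\log^{k+1}n)$. Every positive integer power of $\log n$ occurs as the exact order for some $t$.

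We have not determined the exact order for all $t$. The smallest remaining cases are $t=10,11,12$, where the excess lies between $\Omega(\log n)$ and $O(\log n\log\log n)$.
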